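\documentclass[a4paper]{article}
\usepackage{amsmath,amsthm,amssymb,amsfonts}
\usepackage{titlesec}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}[definition]{Remark}
\newtheorem{example}[definition]{Example}
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{corollary}[definition]{Corollary}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cV}{\mathcal{V}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Rm}{Rm}

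\title{\Large Lie structures at infinity on semialgebraic manifolds of bounded geometry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\titleformat*{\section}{\normalsize\bfseries\filcenter}

\begin{abstract}
We prove that a semialgebraic Riemannian manifold without local Killing fields has a Lie structure at infinity if and only if it has bounded geometry. The assumption on Killing fields cannot be dropped. It can be weakened enough to cover all free hyperk\"ahler quotients of a quaternionic vector space by a compact group, and their Taub--NUT deformations of any order.
\end{abstract}

\section*{Introduction}
A Lie structure at infinity, in the sense of Ammann, Lauter and Nistor \cite{aln}, describes a complete metric by means of a compact manifold with corners and a Lie algebra of vector fields on it. It comes with a pseudodifferential calculus \cite{aln2}. Such a metric has bounded geometry: the curvature estimates are in \cite{aln}, and the lower bound on the injectivity radius conjectured there was proved by Bui \cite{bui}. To apply the theory to a given metric one must first find the compactification. This has been done one family at a time, by explicit blow-ups, as in \cite{cdr,admv,dr,ro}.

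In this paper, we prove a converse to the theorem of Ammann--Lauter--Nistor and Bui for Nash metrics, that is, smooth semialgebraic ones. \emph{A connected Nash Riemannian manifold without local Killing fields has a Lie structure at infinity if and only if it has bounded geometry, if and only if it is complete and each covariant derivative of its curvature is bounded} (Theorem \ref{main}). No asymptotic model is assumed, and it is the given metric, not merely a bi-Lipschitz equivalent one, that extends to the compactification. In particular, a complete Nash metric with these curvature bounds and zero injectivity radius has local Killing fields. The general theory of collapse \cite{cfg} provides them only for a nearby metric.

With Killing fields the converse is false (Proposition \ref{heis}). It remains true whenever the symmetries are broken by auxiliary Nash tensors with bounded derivatives (Theorem \ref{tensors}), and in all cases the classifying Lie algebroid of the frame bundle \cite{fs} can be compactified (Remark \ref{classifying}). As an application, we obtain a Lie structure at infinity on every free hyperk\"ahler quotient of $\HH^m$ by a compact group and on all its Taub--NUT deformations (Theorem \ref{hk}). Explicit compactifications, which give more information than ours, were found by Dimakis and Rochon \cite{dr} for quiver varieties with properly generic parameters, and by Rochon \cite{ro} for generic toric hyperk\"ahler metrics and some of their Taub--NUT deformations.

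The closest general result that we know of is due to \'Alvarez L\'opez and Barral Lij\'o \cite{ab}: every connected manifold of bounded geometry is a leaf of a compact foliated space. That space need not be a manifold. To obtain a manifold with corners, we show that the components of the curvature lie in a finitely generated algebra of bounded functions which is closed under differentiation (Theorem \ref{fg}). The first step of the proof follows the description of rings of bounded polynomials by Plaumann and Scheiderer \cite{ps}. The last step moves an arbitrary point at infinity into a good open set, an idea that goes back to Weil's regularization of birational actions \cite{we}.

\section{Preliminaries}
We use the conventions of \cite{aln} for manifolds with corners, so that every boundary hypersurface has a defining function. For semialgebraic geometry we refer to \cite{bcr}.

\begin{definition}
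A Riemannian manifold $(M_0,g)$ \textit{has a Lie structure at infinity} if $M_0$ is the interior of a compact manifold with corners $M$ carrying a vector bundle $A$ and a bundle map $\rho:A\to TM$ such that
\begin{enumerate}
\item $\rho$ is an isomorphism over $M_0$;
\item the space $\cV=\rho(\Gamma(A))$ is a Lie algebra of vector fields tangent to all faces;
\item $\rho^*g$ extends to a smooth positive definite metric on $A$.
\end{enumerate}
It has \textit{bounded geometry} if its injectivity radius is positive and $\nabla^k\Rm$ is bounded for each $k\geq0$, where $\Rm$ is the curvature tensor.
\end{definition}

\begin{theorem}[Ammann--Lauter--Nistor \cite{aln}, Bui \cite{bui}]
\label{alnb}
If a connected Riemannian manifold has a Lie structure at infinity, then the tensors $\nabla^k\Rm$ extend to smooth tensors on $A$, and the manifold has bounded geometry.
\end{theorem}

\begin{definition}
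A \textit{Nash manifold} is a smooth submanifold of a Euclidean space which is a semialgebraic set. A map or a tensor field is \textit{Nash} if it is smooth and its graph is semialgebraic. A \textit{Nash Riemannian manifold} is a Nash manifold with a Nash metric, not necessarily the induced one.
\end{definition}

\begin{example}
A nonsingular real algebraic set with the induced metric is a Nash Riemannian manifold. So is a semialgebraic open subset of $\RR^n$ with a smooth metric whose coefficients are algebraic functions. The Levi-Civita connection and the curvature of a Nash metric are Nash.
\end{example}

All algebras are commutative unital $\RR$-algebras. A \textit{variety} is reduced, irreducible and quasi-projective over $\RR$, and its sets of real and complex points carry the Euclidean topology.

Let $F$ be a connected Nash manifold. Nash functions on $F$ are real analytic and form a domain $\cN(F)$. This domain is integrally closed, because rings of analytic germs are. For $f_1,\dots,f_k\in\cN(F)$, the transcendence degree of $\RR(f_1,\dots,f_k)$ is the maximal rank of $(df_1,\dots,df_k)$. We will also use that the boundary of a semialgebraic subset of $W(\RR)$, for $W$ an affine variety, is not Zariski dense in $W$.

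We need resolution of singularities in its functorial form, see \cite{bm} and \cite[Theorems 3.35 and 3.36]{ko}. The assertion on vector fields follows from functoriality under local analytic isomorphisms, as explained in \cite[Section 4]{gkk}.

\begin{theorem}[Functorial resolution]
\label{res}
Let $W$ be a variety and $U\subset W$ a nonempty smooth Zariski open subset. There is a smooth variety $\widetilde W$ and a projective morphism $\pi:\widetilde W\to W$, which is an isomorphism over $U$, such that $D=\widetilde W\setminus\pi^{-1}(U)$ is a simple normal crossing divisor. It can be chosen so that every automorphism of $W$ preserving $U$ lifts to $\widetilde W$, and every regular vector field on $W$ whose local complex flow preserves $U(\CC)$ lifts to a regular vector field tangent to the components of $D$.
\end{theorem}

An element $f$ of the fraction field of a domain $\cR$ is \textit{almost integral} over $\cR$ if there is a nonzero $c\in\cR$ with $cf^k\in\cR$ for all $k\geq0$. Integral elements are almost integral, and the converse holds if $\cR$ is Noetherian.

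\begin{theorem}[Seidenberg \cite{se}]
\label{seid}
Let $\cR$ be a domain containing $\mathbb{Q}$. A derivation of the fraction field which preserves $\cR$ preserves the ring of elements almost integral over $\cR$.
\end{theorem}

Finally, we use three standard facts about complex spaces, for which \cite{gr} is a general reference.
\begin{enumerate}
\item[(C1)] A decreasing sequence of closed analytic subsets of a complex space is locally stationary.
\item[(C2)] Let $\psi$ be a holomorphic map between normal complex spaces of the same pure dimension. If $z$ is isolated in its fiber, then $\psi$ maps every neighborhood of $z$ onto a neighborhood of $\psi(z)$.
\item[(C3)] If $W$ is a normal variety, then $W(\CC)$ is a normal complex space. A rational function which is bounded near a point of $W(\CC)$ has no pole along a divisor through that point.
\end{enumerate}

\section{Nash functions with bounded derivatives}
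In this section $F$ is a connected Nash manifold and $X_1,\dots,X_N$ are Nash vector fields forming a basis of every tangent space. For a word $I=(i_1,\dots,i_k)$, possibly empty, we put $X_I=X_{i_1}\cdots X_{i_k}$ and $|I|=k$. Let
$$\cN_b(F)=\{f\in\cN(F): X_If\text{ is bounded for every }I\}.$$
No uniformity in $I$ is required. A subalgebra of the fraction field of $\cN(F)$ is \textit{differential} if it is stable under the $X_i$. The words \textit{finitely generated} always mean finitely generated as an algebra, without the use of derivatives.

\begin{definition}
The frame $(X_i)$ is \textit{bounded} if the metric for which it is orthonormal is complete, and the structure functions, defined by $[X_i,X_j]=\sum_kc_{ij}^kX_k$, belong to $\cN_b(F)$.
\end{definition}

We assume from now on that the frame is bounded. For $t\in\RR^N$ the vector field $\xi_t=\sum t_iX_i$ is then complete. We denote its time one flow by $\phi_t$, so that $\phi_{st}$ is its flow at time $s$.

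\begin{theorem}
\label{fg}
Let $f_1,\dots,f_a\in\cN_b(F)$. Let $\cS$ be the algebra generated by all the $X_If_j$, and let $K$ be its fraction field. Then there is a finitely generated differential algebra $\cA$ with
$$\cS\subset\cA\subset K\cap\cN_b(F).$$
\end{theorem}

The proof occupies four lemmas. Call an element $b/b'$ of $K$ \textit{bounded} if $|b|\leq C|b'|$ on $F$ for some constant $C$. The bounded elements form a subalgebra which is integrally closed in $K$. The first lemma places $\cS$ in a Noetherian algebra of bounded elements, which need not be differential. Its second paragraph follows \cite[Section 3]{ps}.

\begin{lemma}
\label{noeth}
There is a finitely generated algebra $\cB_0$ of bounded elements of $K$ which contains $\cS$.
\end{lemma}
\begin{proof}
Let $K_k$ be the field generated by the $X_If_j$ with $|I|\leq k$, so that $X_iK_k\subset K_{k+1}$. The transcendence degrees are at most $N$, hence $K_{k+1}$ is algebraic over $K_k$ for some $k$. Differentiating minimal polynomials gives $X_iK_{k+1}\subset K_{k+1}$, so $K=K_{k+1}$. Let $\cS_0$ be the algebra generated by the $X_If_j$ with $|I|\leq k+1$. Choose a nonzero $h\in\cS_0$ with $X_i\cS_0\subset\cS_0[1/h]$ for all $i$. Then $\cS_0[1/h]$ is differential, so it contains $\cS$. Evaluation maps $F$ onto a semialgebraic set of real points of $\Spec\cS_0$. After multiplying $h$ by another nonzero element, we may assume that $h$ vanishes on the boundary of this set and that $U=\Spec\cS_0[1/h]$ is smooth. The image $E$ of $\{h\neq0\}\subset F$ is then open and closed in $U(\RR)$.

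By Theorem \ref{res}, $U$ is the complement of a simple normal crossing divisor $D$ in a smooth projective variety $P$. The closure $\overline E$ of $E$ in $P(\RR)$ is compact. Let $z\in\overline E$, and choose a regular system of parameters $(x_i)$ at $z$ in which $D=\{x_1\cdots x_l=0\}$. The $x_i$ are analytic coordinates on $P(\RR)$, and $E$ contains one of the $2^l$ local open orthants. Suppose that $f\in\cS$ has a pole along $\{x_1=0\}$. As $f$ is regular on $U$, we have $f=x_1^{-\alpha_1}\cdots x_l^{-\alpha_l}v$, where $\alpha_1>0$ and $v$ is regular at $z$ and not divisible by $x_1$. Then $v$ is nonzero at some point of the open face $\{x_1=0\}$ of that orthant, and $f$ is unbounded on $E$. This is impossible. Hence the elements of $\cS$ are regular on $P\setminus D'$, where $D'$ is the union of the components of $D$ which do not meet $\overline E$.

Let $p_1,\dots,p_b$ be real homogeneous polynomials of the same positive degree whose common zero set in $P$ is $D'$. The complement of $\{\sum p_j^2=0\}$ in $P$ is affine, is disjoint from $D'$ and contains the compact set $\overline E$. We take for $\cB_0$ its coordinate ring.
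\end{proof}

Next we enlarge $\cS$ and $\cB_0$ until they agree away from the zeros of one function, and this function is not small on any ball of fixed radius.

\begin{lemma}
\label{sat}
There are a finitely generated algebra $\cB$ of bounded elements of $K$, a differential algebra $\cR$ with $\cS\subset\cR\subset\cB\cap\cN_b(F)$, and a nonzero $\varepsilon\in\cR$, such that
\begin{enumerate}
\item $\cB$ and $\cR$ are integrally closed in $K$, and $\cB[1/\varepsilon]=\cR[1/\varepsilon]$;
\item for every $r>0$ and every sequence $(p_\nu)$ in $F$, there is $t\in\RR^N$ with $|t|<r$ such that $\varepsilon(\phi_tp_\nu)$ does not tend to $0$.
\end{enumerate}
\end{lemma}
\begin{proof}
Write $\cB_0=\RR[b_1/b_0,\dots,b_p/b_0]$ with $b_j\in\cS$ and $b_0\neq0$. Let $\mathfrak b$ be the real vector space spanned by all the $X_Ib_j$, $0\leq j\leq p$. Since $\cB_0$ is Noetherian, finitely many elements $a_1,\dots,a_l\in\mathfrak b$ generate the ideal $\mathfrak b\cB_0$. Put $q=\sum a_i^2$. The elements of $\cB_0$ are bounded, so for every $a\in\mathfrak b$ there is $C_a$ with
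\begin{equation}
\label{dom}
|a|\leq C_a\sqrt q\quad\text{on }F.
\end{equation}
At a zero of $q$, all derivatives of the nonzero analytic function $b_0$ would vanish. Thus $q>0$ on $F$.

Let $\cS'$ be the algebra generated by $\cS$ and the Nash functions $aa'/q$ with $a,a'\in\mathfrak b$. It contains every $X_Iq/q$, and it is therefore differential. Let $\cB$ be the integral closure in $K$ of $\cB_0[a_ia_j/q:1\leq i,j\leq l]$. It is finitely generated, its elements are bounded, and it contains $\cS'$. Define
$$\cR=\{f\in\cN(F): X_If\in\cB\text{ for all }I\},\qquad\varepsilon=b_0^2/q.$$
Then $\cR$ is a differential algebra and $\cS'\subset\cR\subset\cB\cap\cN_b(F)$.

Let $f\in K$ be integral over $\cR$. Then $f\in\cN(F)$. By Theorem \ref{seid}, each $X_If$ is almost integral over $\cR$, hence over $\cB$, and so lies in $\cB$. Thus $\cR$ is integrally closed. Since $b_j/b_0=(b_jb_0/q)/\varepsilon$, the integrally closed algebra $\cR[1/\varepsilon]$ contains $\cB_0$ and the $a_ia_j/q$, hence it contains $\cB$. This proves the first assertion.

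The functions $X_Iq/q$ are bounded, so $|X_I(q^{\pm1/2})|\leq C_Iq^{\pm1/2}$. Together with \eqref{dom}, this shows that $\beta_j=b_j/\sqrt q$ belongs to $\cN_b(F)$. Also $\beta_j^2\leq C\varepsilon$, since $b_j/b_0$ is bounded. Suppose that $\varepsilon(\phi_tp_\nu)\to0$ whenever $|t|<r$. For such $t$, the functions $s\mapsto\beta_j(\phi_{st}p_\nu)$ form a bounded sequence in $\mathcal C^\infty([0,1])$ which tends to $0$ pointwise. By the Arzel\`a--Ascoli theorem, it tends to $0$ with all derivatives. Hence $(\xi_t^k\beta_j)(p_\nu)\to0$ for all $k$.

By polarization and the commutation relations, each $X_I$ is a finite linear combination of operators $\xi_t^k$ with $|t|<r$, with coefficients in $\cN_b(F)$. Therefore $(X_I\beta_j)(p_\nu)\to0$ for all $I$. The Leibniz rule for $b_j=\beta_j\sqrt q$ now gives $(a/\sqrt q)(p_\nu)\to0$ for every $a\in\mathfrak b$. This contradicts $\sum a_i^2/q=1$.
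\end{proof}

Let $Z=\Spec\cB$. On the dense open set $F^\circ=\{\varepsilon\neq0\}$ the elements of $\cB$ are bounded Nash functions. Evaluation thus defines a map $\iota:F^\circ\to Z(\RR)$ whose image has compact closure. We fix a relatively compact open neighborhood $\Omega$ of this closure in $Z(\CC)$. The $X_i$ are only rational vector fields on $Z$ and have no flow on $\Omega$. Nevertheless, the Taylor series of the elements of $\cR$ along the flow converge there.

\begin{lemma}
\label{conv}
There is $r>0$ with the following property. For every $f\in\cR$ there is $C_f$ such that
$$\sup_\Omega|\xi_t^kf|\leq C_f\,2^{-k}k!\qquad\text{for all }k\geq0\text{ and }|t|\leq r.$$
\end{lemma}
\begin{proof}
Let $Z'\subset Z$ be a nonempty smooth Zariski open subset on which the $X_i$ are regular. Let $\pi:\widetilde Z\to Z$ and $D$ be given by Theorem \ref{res} for $(Z,Z')$. Cover the compact set $\pi^{-1}(\overline\Omega)$ by finitely many closed coordinate polydiscs, in each of which $D$ is contained in the union of the coordinate hyperplanes through the center. The distinguished boundaries of these polydiscs do not meet $D$. The union $\Theta$ of their images is therefore a compact subset of $Z'(\CC)$, and the maximum principle gives
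\begin{equation}
\label{max}
\sup_\Omega|b|\leq\sup_\Theta|b|\qquad\text{for all }b\in\cB.
\end{equation}
Let $\Theta'$ be a compact neighborhood of $\Theta$ in $Z'(\CC)$. If $r$ is small and $|t|\leq r$, the complex integral curves of $\xi_t$ starting in $\Theta$ exist and stay in $\Theta'$ for complex times $|s|\leq2$. The Cauchy estimates give $\sup_\Theta|\xi_t^kf|\leq2^{-k}k!\sup_{\Theta'}|f|$. Since $\xi_t^kf\in\cR\subset\cB$, we conclude by \eqref{max}.
\end{proof}

Each point of $F$ defines a homomorphism $\cR\to\RR$. Let $\mathcal H$ be the closure of the set of these homomorphisms for pointwise convergence. The elements of $\cR$ are bounded and $\cR$ has at most countable dimension over $\RR$, so $\mathcal H$ is compact and metrizable.

\begin{lemma}
\label{loc}
For every $y\in\mathcal H$ there is $u\in\cR$ such that $y(u)\neq0$ and $\cR[1/u]$ is finitely generated.
\end{lemma}
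\begin{proof}
Choose $p_\nu\in F$ with $f(p_\nu)\to y(f)$ for all $f\in\cR$. Let $r$ be given by Lemma \ref{conv}, and let $t$ be given by Lemma \ref{sat}. After passing to a subsequence, $\varepsilon(\phi_tp_\nu)$ is bounded away from $0$ and $\iota(\phi_tp_\nu)$ converges to a point $z\in\Omega$, with $\varepsilon(z)\neq0$.

For $f\in\cR$, the series
$$\hat f(w,s)=\sum_{k\geq0}\frac{s^k}{k!}(\xi_t^kf)(w)$$
is holomorphic on $\Omega\times\{|s|<2\}$. The map $f\mapsto\hat f$ is an algebra homomorphism, and $\partial_s\hat f=\widehat{\xi_tf}$. By density of $F^\circ$, the estimate of Lemma \ref{conv} holds on all of $F$. Taylor's formula then gives $\hat f(\iota(p),-1)=f(\phi_{-t}p)$ for $p\in F^\circ$. Taking $p=\phi_tp_\nu$ and passing to the limit, we obtain
\begin{equation}
\label{back}
\hat f(z,-1)=y(f)\qquad\text{for all }f\in\cR.
\end{equation}
No other point of $\Omega$ satisfies \eqref{back}. Indeed, if $w$ does, then for every $f\in\cR$ the functions $\hat f(w,\cdot)$ and $\hat f(z,\cdot)$ have the same derivatives at $s=-1$. They therefore agree at $s=0$, that is, $f(w)=f(z)$. As $\varepsilon(z)\neq0$ and $\cB\subset\cR[1/\varepsilon]$, this forces $w=z$.

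The algebra $\cR$ is integrally closed and countably generated, and $\cR[1/\varepsilon]$ is finitely generated. So $\cR$ is the union of an increasing sequence of finitely generated integrally closed subalgebras $\cR_k$, with $\varepsilon\in\cR_k$ and $\cR_k[1/\varepsilon]=\cR[1/\varepsilon]$. Let $W_k=\Spec\cR_k$ and let $y_k\in W_k(\RR)$ be the restriction of $y$. Define holomorphic maps
$$\psi_k:\Omega\to W_k(\CC),\qquad f(\psi_k(w))=\hat f(w,-1)\quad\text{for }f\in\cR_k.$$
The analytic sets $\psi_k^{-1}(y_k)$ decrease, and we have just seen that their intersection is $\{z\}$. By (C1), we can fix $k$ such that $z$ is isolated in $\psi_k^{-1}(y_k)$. The varieties $Z$ and $W_k$ are normal and have the same function field $K$. By (C2), $\psi_k$ maps a compact neighborhood of $z$ in $\Omega$ onto a neighborhood of $y_k$.

Let $f\in\cR$ and write $\varepsilon^jf=f'$ with $f'\in\cR_k$. Then
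$$f'\circ\psi_k=\hat f(\cdot,-1)\,(\varepsilon\circ\psi_k)^j,$$
so $|f'|\leq C|\varepsilon|^j$ near $y_k$ in $W_k(\CC)$. By (C3), the poles of $f$ on $W_k$ lie on those irreducible components of $\{\varepsilon=0\}$ which do not contain $y_k$. Choose $u\in\cR_k$ vanishing on these components, with $u(y_k)\neq0$. This choice does not depend on $f$. By normality $f\in\cR_k[1/u]$, and so $\cR[1/u]=\cR_k[1/u]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{fg}]
By compactness, finitely many elements $u_1,\dots,u_l$ given by Lemma \ref{loc} have no common zero on $\mathcal H$. The function $u=\sum u_j^2$ is then bounded below on $F$ by a positive constant. Hence $\cA=\cR[1/u]$ is a differential subalgebra of $K\cap\cN_b(F)$. The $u_j$ generate the unit ideal of $\cA$ and each $\cA[1/u_j]$ is finitely generated, so $\cA$ is finitely generated.
\end{proof}

\section{Lie structure at infinity of a Nash manifold of bounded geometry}
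We first turn Theorem \ref{fg} into a compactification. The involution in the statement will serve only for non-orientable manifolds.

\begin{theorem}
\label{frame}
Let $(X_i)$ be a bounded frame on a connected Nash manifold $F$. Let $f_1,\dots,f_a\in\cN_b(F)$ be a family containing the structure functions, and let $\cK\subset TF$ be the common kernel of all the $d(X_If_j)$. Let $\sigma$ be a Nash involution of $F$, possibly the identity, with $\sigma_*X_i=\pm X_i$ and $\sigma^*f_j=\pm f_j$. Then there are a compact manifold with corners $Y$, with interior $Y_0$, and a surjective submersion $e:F\to Y_0$ such that
\begin{enumerate}
\item $\ker de=\cK$ and the fibers of $e$ are semialgebraic;
\item the $X_i$, the $f_j$ and $\sigma$ descend to $Y_0$ and extend smoothly to $Y$, the extended vector fields being tangent to all faces.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $\cS$, $K$ and $\cA$ be as in Theorem \ref{fg}, and let $m$ be the transcendence degree of $K$. Replacing $\cA$ by the algebra generated by $\cA$ and $\sigma^*\cA$, we may assume that it is stable under $\sigma$. Then $\sigma$ acts on $W=\Spec\cA$, the $X_i$ are regular vector fields on $W$, and the evaluation map $e:F\to W(\RR)$ has relatively compact image.

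Let $v\in T_pF$ annihilate a differential algebra of Nash functions. For $f$ in this algebra, the analytic function $s\mapsto v(f\circ\phi_{st})$ has zero Taylor series at $0$, so it vanishes on $\RR$. The set of such $v$ is thus invariant under the maps $\phi_t$, which generate a transitive group of diffeomorphisms of $F$. Applied to $\cS$ and to $\cA$, this shows that $\cK$ and $\ker de$ have constant rank. Both have codimension $m$ at a generic point, and $\ker de\subset\cK$. Hence they are equal.

Let $\mathfrak j\subset\cA$ be the ideal generated by the $m\times m$ determinants $\det(X_{i_k}h_l)$ with $h_1,\dots,h_m\in\cA$, and let $U\subset W$ be the complement of its zero set. Then $e(F)\subset U(\RR)$. Since $\cA$ contains the structure functions, $X_i\mathfrak j\subset\mathfrak j$. So the local complex flows of the $X_i$ preserve $U(\CC)$. They also preserve the singular locus of $W(\CC)$, which has dimension less than $m$, whereas the orbit of a point of $U(\CC)$ contains a complex submanifold of dimension $m$. Therefore $U$ is smooth.

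The map $e:F\to U(\RR)$ is a submersion, so $Y_0=e(F)$ is open and connected. It is also closed in $U(\RR)$. Indeed, a point of $U(\RR)$ in its closure is joined to a point of $Y_0$ by a short integral curve of some $\xi_t$, and this curve lifts to $F$ by completeness.

Apply Theorem \ref{res} to $(W,U)$. Then $Y_0$ is a connected component of $\widetilde W(\RR)\setminus D$, and it is relatively compact in $\widetilde W(\RR)$ because $\pi$ is proper. Near a point of its closure, $Y_0$ is a union of open orthants. Cut $\widetilde W(\RR)$ along $D$: let $Y$ be the set of pairs formed by a point of the closure of $Y_0$ and the germ of one of these orthants at that point. The closed orthants are charts making $Y$ a compact manifold with corners with interior $Y_0$. Its boundary hypersurfaces are embedded, since the components of $D$ are smooth. The functions $f_j$ and the lifts of $\sigma$ and of the $X_i$ are smooth in these charts, and the lifted vector fields are tangent to the faces.
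\end{proof}

Now let $(M_0,g)$ be a connected complete Nash Riemannian manifold of dimension $n$. Let $T_1,\dots,T_b$, with $b\geq0$, be Nash tensor fields, functions being allowed. Assume that
\begin{equation}
\label{bounds}
\nabla^k\Rm\text{ and }\nabla^kT_j\text{ are bounded for all }k\geq0\text{ and all }j.
\end{equation}
Let $F$ be a connected component of the orthonormal frame bundle. It is a Nash manifold and a principal $H$-bundle over $M_0$. If $M_0$ is orientable, then $H=\mathrm{SO}(n)$ and we put $\sigma=\mathrm{id}$. Otherwise $H=\mathrm{O}(n)$, and we let $\sigma$ be the action of $\mathrm{diag}(-1,1,\dots,1)$.

Let $X_1,\dots,X_n$ be the standard horizontal vector fields of the Levi-Civita connection, and let $X_{n+1},\dots,X_N$ be the vertical fields given by the standard basis of $\mathfrak{so}(n)$. The components of a tensor $T$ are functions on $F$. Their horizontal derivatives are the components of $\nabla T$, and their vertical derivatives are linear combinations of the components of $T$. Up to sign, the structure functions are constants or components of $\Rm$. Moreover, $F\to M_0$ is a Riemannian submersion with compact fibers, so $F$ is complete. Hence $(X_i)$ is a bounded frame, and Theorem \ref{frame} applies to the family $(f_j)$ formed by the structure functions and the components of the $T_j$. The meaning of $\cK$ in this situation is classical, see \cite{no,fs}.

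\begin{lemma}
\label{kill}
The bundle $\cK$ is spanned by the natural lifts of the local Killing fields which preserve all the $T_j$.
\end{lemma}
\begin{proof}
Such a lift annihilates the components of all $\nabla^k\Rm$ and $\nabla^kT_j$, so it is a section of $\cK$. Conversely, the formula $\nabla'_{X_i}\eta=[X_i,\eta]$ defines a connection on $\cK$. By the Jacobi identity, its curvature is
$$R'(X_i,X_j)\eta=\sum_k\left([c_{ij}^kX_k,\eta]-c_{ij}^k[X_k,\eta]\right)=-\sum_k(\eta c_{ij}^k)X_k=0.$$
So $\cK$ is locally spanned by vector fields $\eta$ commuting with all the $X_i$. Such a field projects locally to $M_0$ and preserves the tautological form, hence it is the lift of a Killing field. It annihilates the components of the $T_j$, so this Killing field preserves the $T_j$.
\end{proof}

\begin{lemma}
\label{free}
If a compact Lie group acts smoothly on a compact manifold with corners and freely on its interior, then it acts freely.
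\end{lemma}
\begin{proof}
By averaging, there is an invariant vector field pointing strictly inward at every boundary hypersurface. Its forward flow is equivariant and sends every point into the interior. An element with a fixed point therefore has one in the interior.
\end{proof}

\begin{theorem}
\label{tensors}
Let $(M_0,g)$ be a connected complete Nash Riemannian manifold, and let $T_1,\dots,T_b$ be Nash tensor fields such that \eqref{bounds} holds. Suppose that no nonzero Killing field on an open subset of $M_0$ preserves all the $T_j$. Then $(M_0,g)$ has a Lie structure at infinity for which the $T_j$ extend to smooth tensors on $A$.
\end{theorem}
\begin{proof}
By Lemma \ref{kill} we have $\cK=0$, so the map $e:F\to Y_0$ of Theorem \ref{frame} is a local diffeomorphism. It is a local isometry for the metrics making the $X_i$ orthonormal, and $F$ is complete, so it is a covering. Its fibers are discrete and semialgebraic, hence finite. The inclusion $Y_0\subset Y$ is a homotopy equivalence. Therefore $e$ extends to a finite covering $\overline F\to Y$, and $\sigma$ extends to $\overline F$. Thus $F$ is the interior of a compact manifold with corners $\overline F$, on which $\sigma$, the $f_j$ and the $X_i$ are smooth, the $X_i$ being tangent to all faces.

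Blow up all faces of $\overline F$ of codimension at least two, in order of increasing dimension (the total boundary blow-up, see \cite{am}), and keep the notation $\overline F$. The properties above persist. Two distinct boundary hypersurfaces coming from faces of the same dimension are now disjoint. So $\sigma$ maps each boundary hypersurface to itself or to a disjoint one.

The vertical fields integrate to a smooth action on $\overline F$ of the universal cover of $\mathrm{SO}(n)$. This action factors through $\mathrm{SO}(n)$, since it does so on $F$. Together with $\sigma$, it extends the action of $H$ to $\overline F$. By Lemma \ref{free} the extended action is free. Hence $\overline F$ is a principal $H$-bundle over a compact manifold with corners $M=\overline F/H$ with interior $M_0$. The $H$-orbit of a boundary hypersurface is a disjoint union of hypersurfaces, so it has an invariant defining function, which descends to $M$.

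Let $A=\overline F\times_H\RR^n$, with the metric induced by the Euclidean one. A section of $A$ is an equivariant map $v:\overline F\to\RR^n$. The vector field $\sum_{i\leq n}v_iX_i$ is $H$-invariant and tangent to the faces, and we define $\rho(v)$ to be its projection to $M$. Over $M_0$, the map $\rho$ is the usual isometric identification of $F\times_H\RR^n$ with $TM_0$. Since the connection has no torsion,
$$[\rho(v),\rho(w)]=\rho\Big(\sum_{i\leq n}(v_i\,X_iw-w_i\,X_iv)\Big)$$
on $M_0$. The sum on the right is smooth and equivariant on $\overline F$, so $\cV=\rho(\Gamma(A))$ is a Lie algebra. Finally, the components of the $T_j$ are smooth on $\overline F$, which means that the $T_j$ extend to $A$.
\end{proof}

\begin{theorem}
\label{main}
Let $(M_0,g)$ be a connected Nash Riemannian manifold, no open subset of which carries a nonzero Killing field. The following are equivalent:
\begin{enumerate}
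\item $(M_0,g)$ has a Lie structure at infinity;
\item $(M_0,g)$ has bounded geometry;
\item $(M_0,g)$ is complete and $\nabla^k\Rm$ is bounded for each $k\geq0$.
\end{enumerate}
\end{theorem}
\begin{proof}
The first condition implies the second by Theorem \ref{alnb}. The second implies the third, because a positive injectivity radius gives completeness. The third implies the first by Theorem \ref{tensors} with $b=0$.
\end{proof}

\begin{corollary}
Let $(M_0,g)$ be a connected complete Nash Riemannian manifold such that each $\nabla^k\Rm$ is bounded. Then its injectivity radius is positive or it has a nonzero local Killing field. In either case, there is $C>0$ such that $|\nabla^k\Rm|\leq C^{k+1}k!$ for all $k$.
\end{corollary}
\begin{proof}
The first assertion is contained in Theorem \ref{main}. By Theorem \ref{fg}, the components of $\Rm$ are polynomials in finitely many functions $h_j$ on $F$ such that $|h_j|\leq1$ and each $X_ih_j$ is a polynomial in these functions. There is thus a constant $c$ with the following property. Applying $X_i$ to a polynomial of degree at most $p$ in the $h_j$ gives one of degree at most $p+c$, and multiplies the sum of the absolute values of the coefficients by at most $cp$. The estimate follows by iteration.
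\end{proof}

\begin{remark}
\label{classifying}
Without any assumption on Killing fields, Theorem \ref{frame} with $b=0$ makes $Y\times\RR^N$ a Lie algebroid over the compact manifold with corners $Y$, with anchor given by the $X_i$ and bracket given by the $c_{ij}^k$. Over $Y_0$ it is transitive, and it is the classifying Lie algebroid of \cite{fs} up to a covering of the base. By Lemma \ref{kill}, the kernel of its anchor over $Y_0$ consists of the germs of Killing fields.

The auxiliary tensors of Theorem \ref{tensors} exist whenever $(M_0,g)$ has a semialgebraic Lie structure at infinity, meaning that $M$ has a smooth embedding in a Euclidean space whose restriction to $M_0$ is Nash. Indeed, one can take the coordinate functions.
\end{remark}

Some assumption on Killing fields is needed, even if one allows arbitrary smooth compactifications.

\begin{proposition}
\label{heis}
The Nash metric $g=dx^2+dy^2+(d\theta-x\,dy)^2$ on $M_0=\RR^2\times S^1$ has bounded geometry but has no Lie structure at infinity.
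\end{proposition}
\begin{proof}
This is a left-invariant metric on the quotient of the Heisenberg group by a discrete central subgroup, so it has bounded geometry. Its Ricci endomorphism has eigenvalue $\frac12$ on the unit field $\partial_\theta$ and $-\frac12$ on the orthogonal complement.

Suppose that $(M,A,\rho)$ is a Lie structure at infinity. By Theorem \ref{alnb}, the projection $\mathrm{Ric}+\frac12$ extends smoothly to $A$, and its image is a line bundle. The interior of a small corner chart is connected, so $\partial_\theta$ agrees there with one of the two smooth unit sections of this line bundle. Hence $\partial_\theta\in\cV$. The circle action therefore extends to $M$, where it is free by Lemma \ref{free}.

The surface with corners $M/S^1$ has interior $\RR^2$, so it is contractible and the circle bundle $M\to M/S^1$ is trivial. Let $u:M\to S^1$ be smooth and equivariant. The form $du$ is bounded for $g$, because $\rho^*du$ is a smooth section of $A^*$. The form $\alpha=du-(d\theta-x\,dy)$ is then bounded and $S^1$-invariant, and it annihilates $\partial_\theta$. It descends to a bounded form on the Euclidean plane with $d\alpha=dx\wedge dy$. Stokes' formula on the disc of radius $R$ gives $\pi R^2\leq2\pi R\sup|\alpha|$, which is false for large $R$.
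\end{proof}

\section{Lie structure at infinity of a hyperk\"ahler quotient}
Let $E=\HH^m$, with its Euclidean metric and complex structures $J_1,J_2,J_3$, and let $G\subset\mathrm{Sp}(m)$ be a compact subgroup. We fix an invariant inner product on $\mathfrak g$. The moment map $\mu:E\to\mathfrak g^*\otimes\RR^3$ is given by $\mu_a(w)(\eta)=\frac12\langle J_a\eta w,w\rangle$. Let $\zeta\in\mathfrak g^*\otimes\RR^3$ be $G$-invariant, and assume that $G$ acts freely on $\mu^{-1}(\zeta)$.

Let $\tau:\RR^l\to\mathfrak{sp}(m)$ be a linear map whose values commute with each other and with $G$. The group $\Gamma=G\times\RR^l$ acts on $E\times\HH^l$ by $(\gamma,s)(w,v)=(\gamma e^{\tau(s)}w,v+s)$. The level set $(\zeta,0)$ of its moment map is
$$S=\Big\{(w,v):\mu(w)=\zeta,\ \tfrac12\langle J_a\tau(s)w,w\rangle+\langle J_as,v\rangle=0\text{ for all }a\text{ and all }s\in\RR^l\Big\}.$$
The second condition determines the imaginary part of $v$, so $S/\Gamma$ is identified with $M_0=\mu^{-1}(\zeta)/G$. Let $g_\tau$ be the metric making $S\to M_0$ a Riemannian submersion. For $l=0$ this is the usual hyperk\"ahler quotient metric, and for $l>0$ it is a \textit{Taub--NUT deformation} of it. We do not require $\exp\tau(\RR^l)$ to be closed.

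\begin{theorem}
\label{hk}
For all $G$, $\zeta$ and $\tau$ as above, $(M_0,g_\tau)$ has a Lie structure at infinity. In particular, it has bounded geometry.
\end{theorem}

For $p=(w,v)$, let $\Lambda(p):\mathfrak g\oplus\RR^l\to E\times\HH^l$ be the infinitesimal action, $\Lambda(p)(\eta,s)=(\eta w+\tau(s)w,s)$. We first show that the action on $S$ is uniformly free. For Hilbert schemes of points in $\CC^2$, an estimate of this kind appears in \cite{ca}.

\begin{lemma}
\label{unif}
There is $c>0$ such that $|\Lambda(p)\xi|\geq c|\xi|$ for all $p\in S$ and $\xi\in\mathfrak g\oplus\RR^l$.
\end{lemma}
\begin{proof}
For a torus $T\subset G$, let $E^T$ be its fixed subspace, and let $\mathfrak m_T$ be the orthogonal complement of $\mathfrak t$ in its centralizer in $\mathfrak g$. Call $T$ \textit{bad} if $\zeta$ lies in the closure of $\mu(E^T)$.

We make the following claim. Suppose that there are $w_\nu\in E^T$, unit vectors $\eta_\nu\in\mathfrak m_T$ and $s_\nu\in\RR^l$ with
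$$\mu(w_\nu)\to\zeta,\qquad s_\nu\to0,\qquad(\eta_\nu+\tau(s_\nu))w_\nu\to0.$$
Then there is a bad torus of dimension greater than that of $T$.

To prove this, we act by the centralizer of $T$ and pass to a subsequence, so that the $\eta_\nu$ lie in a fixed abelian subalgebra and converge to some $\eta$. Write $w_\nu=w'_\nu+w''_\nu$ according to $E=\ker\eta\oplus(\ker\eta)^\perp$. The operators $\eta_\nu+\tau(s_\nu)$ preserve this decomposition and converge to $\eta$, so $w''_\nu\to0$. Let $T'$ be the torus generated by $T$ and $\exp(\RR\eta)$. Then $w'_\nu\in E^{T'}$. On the centralizer of $T'$ in $\mathfrak g$ we have $\mu(w'_\nu)=\mu(w_\nu)-\mu(w''_\nu)\to\zeta$. On its orthogonal complement both $\mu(w'_\nu)$ and $\zeta$ vanish, being $T'$-invariant. So $T'$ is bad, and the claim holds.

Suppose that the lemma is false. The claim for the trivial torus then gives a nontrivial bad torus. Let $T$ be a bad torus of maximal dimension, and put $f=|\mu-\zeta|$ on $E^T$. By the claim with $s_\nu=0$, there is $\delta>0$ such that $|\eta w|\geq\delta|\eta|$ whenever $\eta\in\mathfrak m_T$, $w\in E^T$ and $f(w)\leq\delta$. Both $\mu(E^T)$ and $\zeta$ lie in $\mathfrak m_T^*\otimes\RR^3$. So, where $f>0$, the gradient of $f$ has the form $\sum_aJ_a\eta_aw$ with $\eta_a\in\mathfrak m_T$ and $\sum|\eta_a|^2=1$. Since $\zeta$ vanishes on brackets,
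$$\langle J_1\eta_1w,J_2\eta_2w\rangle=\mu_3(w)([\eta_1,\eta_2])=(\mu_3(w)-\zeta_3)([\eta_1,\eta_2]),$$
and similarly for the other cross terms. Hence there is $\delta'>0$ such that $|\nabla f|\geq\delta/2$ wherever $0<f\leq\delta'$.

Choose $w_0\in E^T$ with $f(w_0)\leq\delta'$, and let $w$ minimize $f(w)+\frac\delta4|w-w_0|$ on $E^T$. Then $f(w)\leq\delta'$. If $f(w)$ were positive, minimality would give $|\nabla f(w)|\leq\delta/4$. Thus $f(w)=0$, and $T$ fixes a point of $\mu^{-1}(\zeta)$. This contradicts freeness.
\end{proof}

\begin{proof}[Proof of Theorem \ref{hk}]
Let $P_1,\dots,P_b$ generate the algebra of $G$-invariant real polynomials on $E$. By Schwarz's theorem \cite{sc}, every smooth invariant function is a smooth function of the $P_j$. Hence they embed in $\RR^b$ the quotient of the open set where $G$ acts freely. This makes $M_0$ a Nash manifold. The metric $g_\tau$ is smooth. It is computed by linear algebra from $TS$ and $\Lambda$ along $\{\mathrm{Re}\,v=0\}$, so it is Nash. It is complete because $S$ is closed. As $M_0$ has finitely many components, it suffices to check the remaining hypotheses of Theorem \ref{tensors}.

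On the open set where $\Lambda$ is injective, let $\mathcal C$ be the algebra of smooth functions whose partial derivatives of all orders, including order zero, are bounded on $S$. Put $L=(\Lambda^*\Lambda)^{-1}\Lambda^*$, and let $\Pi=\Lambda L$ be the orthogonal projection onto the image of $\Lambda$. Both are bounded on $S$ by Lemma \ref{unif}. If a dot denotes a partial derivative, then $\dot\Lambda$ is constant and
$$\dot L=-L\dot\Lambda L+LL^*\dot\Lambda^*(1-\Pi),\qquad\dot\Pi=(1-\Pi)\dot\Lambda L+L^*\dot\Lambda^*(1-\Pi).$$
By induction, the entries of $L$ and $\Pi$ belong to $\mathcal C$. So do the entries of $Q=1-\Pi-\sum_aJ_a\Pi J_a^{-1}$, which along $S$ is the orthogonal projection onto the horizontal space of $S\to M_0$.

Call a covariant tensor on $M_0$ \textit{controlled} if its pull-back to $S$, extended by zero on normal vectors, has Euclidean components which are restrictions of elements of $\mathcal C$. Controlled tensors are bounded. Let $U$ and $V$ be horizontal lifts of vector fields on $M_0$. The lift of their covariant derivative is $Q\,\partial_UV$, and the rest of $\partial_UV$ is $(\partial_UQ)V$. It follows that the covariant derivative of a tensor is obtained by differentiating its components and composing with $Q$ in every argument. This preserves controlled tensors. It also follows that the second fundamental form of $S$ on horizontal vectors and the O'Neill tensor are the normal and vertical parts of $(\partial_UQ)V$. By the formulas of Gauss and O'Neill, $\Rm$ is controlled.

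Finally, consider the Nash functions $T_j=P_j\big(w/\sqrt{1+|w|^2}\big)$ on $M_0$. Their pull-backs to $S$ are the restrictions of
$$P_j\Big(e^{-\tau(\mathrm{Re}\,v)}\,w/\sqrt{1+|w|^2}\Big)\in\mathcal C,$$
so they are controlled. This proves \eqref{bounds}. The map $w\mapsto w/\sqrt{1+|w|^2}$ is an equivariant embedding, hence $(T_1,\dots,T_b)$ is an immersion of $M_0$. No nonzero vector field annihilates all the $T_j$, and Theorem \ref{tensors} applies.
\end{proof}

\begin{remark}
It would be simpler to compactify $F$ using only the functions $X_If_j$, but the algebra $\cS$ need not be finitely generated. On $\RR\times S^1$ with the frame $(\partial_x,\partial_\theta)$, take $f=(1+x^2)^{-1}(2+\cos\theta)^{-1}$. Every element of $\cS$ has an expansion $c+x^{-2}h(\theta)+O(|x|^{-3})$ with $c$ constant. The coefficients $h$ that occur span an infinite-dimensional space, while those of a finitely generated subalgebra span a finite-dimensional one. This is why the quotients $aa'/q$ are adjoined in Lemma \ref{sat}. The resulting compactification depends on choices, and the construction does not describe the orbits of $\cV$ on the boundary. In particular, it does not say whether they form iterated fibrations, as they do in \cite{cdr,dr}.
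\end{remark}

\begin{thebibliography}{99}
\bibitem{admv} P. Albin, P. Dimakis, R. Melrose and D. Vogan, Compactification of semi-simple Lie groups, arXiv:1910.02811.
\bibitem{am} P. Albin and R. Melrose, Resolution of smooth group actions, \textit{Contemp. Math.} 535 (2011), 1--26.
\bibitem{ab} J. A. \'Alvarez L\'opez and R. Barral Lij\'o, Bounded geometry and leaves, \textit{Math. Nachr.} 290 (2017), 1448--1469.
\bibitem{aln} B. Ammann, R. Lauter and V. Nistor, On the geometry of Riemannian manifolds with a Lie structure at infinity, \textit{Int. J. Math. Math. Sci.} 2004, no. 4, 161--193.
\bibitem{aln2} B. Ammann, R. Lauter and V. Nistor, Pseudodifferential operators on manifolds with a Lie structure at infinity, \textit{Ann. of Math.} 165 (2007), 717--747.
\bibitem{bm} E. Bierstone and P. D. Milman, Canonical desingularization in characteristic zero by blowing up the maximum strata of a local invariant, \textit{Invent. Math.} 128 (1997), 207--302.
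\bibitem{bcr} J. Bochnak, M. Coste and M.-F. Roy, \textit{Real algebraic geometry}, Springer, 1998.
\bibitem{bui} Q.-T. Bui, Injectivity radius of manifolds with a Lie structure at infinity, \textit{Ann. Math. Blaise Pascal} 29 (2022), 235--246.
\bibitem{ca} G. Carron, On the quasi-asymptotically locally Euclidean geometry of Nakajima's metric, \textit{J. Inst. Math. Jussieu} 10 (2011), 119--147.
\bibitem{cfg} J. Cheeger, K. Fukaya and M. Gromov, Nilpotent structures and invariant metrics on collapsed manifolds, \textit{J. Amer. Math. Soc.} 5 (1992), 327--372.
\bibitem{cdr} R. Conlon, A. Degeratu and F. Rochon, Quasi-asymptotically conical Calabi--Yau manifolds, \textit{Geom. Topol.} 23 (2019), 29--100.
\bibitem{dr} P. Dimakis and F. Rochon, Asymptotic geometry at infinity of quiver varieties, arXiv:2410.15424.
\bibitem{fs} R. L. Fernandes and I. Struchiner, The classifying Lie algebroid of a geometric structure I: classes of coframes, \textit{Trans. Amer. Math. Soc.} 366 (2014), 2419--2462.
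\bibitem{gr} H. Grauert and R. Remmert, \textit{Coherent analytic sheaves}, Springer, 1984.
\bibitem{gkk} D. Greb, S. Kebekus and S. J. Kov\'acs, Extension theorems for differential forms and Bogomolov--Sommese vanishing on log canonical varieties, \textit{Compos. Math.} 146 (2010), 193--219.
\bibitem{ko} J. Koll\'ar, \textit{Lectures on resolution of singularities}, Princeton University Press, 2007.
\bibitem{no} K. Nomizu, On local and global existence of Killing vector fields, \textit{Ann. of Math.} 72 (1960), 105--120.
\bibitem{ps} D. Plaumann and C. Scheiderer, The ring of bounded polynomials on a semi-algebraic set, \textit{Trans. Amer. Math. Soc.} 364 (2012), 4663--4682.
\bibitem{ro} F. Rochon, G\'eom\'etrie \`a l'infini des vari\'et\'es hyperk\"ahl\'eriennes toriques, arXiv:2507.09451.
\bibitem{sc} G. W. Schwarz, Smooth functions invariant under the action of a compact Lie group, \textit{Topology} 14 (1975), 63--68.
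\bibitem{se} A. Seidenberg, Derivations and integral closure, \textit{Pacific J. Math.} 16 (1966), 167--173.
\bibitem{we} A. Weil, On algebraic groups of transformations, \textit{Amer. J. Math.} 77 (1955), 355--391.
\end{thebibliography}
\end{document}
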